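\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B^n}
\newcommand{\I}{\mathbb I}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Exact equivalence of local and global smoothing estimates]
{The exact equivalence of local and global Kato type smoothing estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a local-in-time Kato type smoothing estimate for a homogeneous dispersive equation of order $m\ge1$ on $\R^n$ holds globally in time. For both mixed norms $L^q_xL^r_t$ and $L^r_tL^q_x$ and all $1\le q,r\le\infty$, the two estimates are equivalent, with no loss of regularity or integrability, as soon as $r\ge\max\{2,2m/n\}$, apart from one explicit borderline case. For every other $r$ the global estimate is false. This removes both losses from a theorem of J.~Lee. At high frequencies we prove more: a local estimate in any lattice norm improves itself to a square function estimate over all integer time translates. Finally, we drop all hypotheses on the symbol and characterize, by a sublevel set inequality, the Borel symbols for which all local estimates with $r\ge2$ and temperate weights hold globally.
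\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge1$ and $m\ge1$, and let $\Phi\in C^1(\R^n\setminus0)$ be real-valued with
\begin{equation}\label{homog}
\nabla\Phi(\xi)\neq0,\qquad \Phi(\lambda\xi)=\lambda^m\Phi(\xi)\qquad(\xi\ne0,\ \lambda>0).
\end{equation}
We write $u=e^{it\Phi(D)}f$ for the solution of
\[
i\partial_tu+\Phi(D)u=0\quad\text{in }\R\times\R^n,\qquad u(0,\cdot)=f.
\]
Let $\B$ be the closed unit ball and $\I=[0,1]$. Given $1\le q,r\le\infty$, the letter $X$ stands for either $L^q_xL^r_t$ or $L^r_tL^q_x$, and $X(J)$ is the corresponding space $L^q_x(\B;L^r_t(J))$ or $L^r_t(J;L^q_x(\B))$. For $\alpha\in\R$ we call $K_{loc}(X;\alpha)$ and $K_{glb}(X;\alpha)$ the estimates
\[
\|\jb D^\alpha u\|_{X(\I)}\le C\|f\|_{L^2(\R^n)}
\qquad\text{and}\qquad
\|\jb D^\alpha u\|_{X(\R)}\le C\|f\|_{L^2(\R^n)},
\]
where $\jb\xi=(1+|\xi|^2)^{1/2}$. By translation in time, any bounded interval could be used in place of $\I$.

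J.~Lee \cite[Theorem 1.1]{JLee} compared these estimates for smooth $\Phi$, $m>1$ and $2\le q,r<\infty$. His theorem passes from the local estimate to a global one in which $r$ is raised to any $\tilde r>r$ and $\alpha$ is lowered by any $\delta>n(\frac1r-\frac1{\tilde r})$. Our first result settles the comparison for all exponents. We say that $r$ is \emph{admissible} if
\begin{equation}\label{adm}
r\ge\max\Big\{2,\frac{2m}n\Big\},\quad\text{and $r>2$ in case $m=n$ and $\Phi$ has a zero in $\R^n\setminus0$.}
\end{equation}

\begin{thm}\label{thm:main}
Assume \eqref{homog} with $m\ge1$. Let $1\le q,r\le\infty$, $\alpha\in\R$, and $X=L^q_xL^r_t$ or $X=L^r_tL^q_x$.
\begin{itemize}
\item[(i)] If $r$ is admissible, then $K_{loc}(X;\alpha)$ and $K_{glb}(X;\alpha)$ are equivalent.
\item[(ii)] If $r$ is not admissible, then $K_{glb}(X;\alpha)$ is false.
\end{itemize}
\end{thm}

Since $K_{loc}(X;\alpha)$ always holds for $\alpha<-n/2$, the equivalence does break down in case (ii). It also breaks down when $m<1$; see Remark \ref{rem:small}.

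For $r\ge2$ the restriction \eqref{adm} comes from the low frequencies alone. At high frequencies neither homogeneity nor the form of the norm matters. Suppose that there are $R\ge1$ and $0<c<1/2$ such that $\Phi$ is $C^1$ on $\{|\xi|>R/2\}$ and
\begin{equation}\label{slow}
|\nabla\Phi(\xi)|\ge c,\qquad |\nabla\Phi(\eta)-\nabla\Phi(\xi)|\le\tfrac12|\nabla\Phi(\xi)|
\qquad(|\xi|\ge R,\ |\eta-\xi|\le c).
\end{equation}
Condition \eqref{homog} with $m\ge1$ implies this with $R=1$, by scaling and the uniform continuity of $\nabla\Phi$ near the unit sphere. Other examples are $\jb\xi$ and the real polynomials of principal type. A \emph{lattice seminorm} is a seminorm $N$ on $C(\I\times\B)$ such that $N(F_1)\le N(F_2)$ whenever $|F_1|\le|F_2|$. This covers mixed Lebesgue and Lorentz norms, norms taken with respect to fractal measures, and maximal functions along curves. For a bounded measurable $\Omega\subset\R^n$, let $\Lambda_r(\Omega)\in[0,\infty]$ be the best constant in the scalar inequality
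\[
\Big\|\int_\Omega e^{it\Phi(\xi)}g(\xi)\,d\xi\Big\|_{L^r_t(\R)}\le\Lambda_r(\Omega)\|g\|_{L^2(\Omega)}.
\]

\begin{thm}\label{thm:square}
Let $\Phi$ be a locally bounded real Borel function satisfying \eqref{slow}, and let $\alpha\in\R$.
\begin{itemize}
\item[(i)] Let $N$ be a lattice seminorm with $N(\jb D^\alpha u)\le A\|f\|_2$ for all $f$. Put $v_l(t,x)=\jb D^\alpha u(t+l,x)$ for $l\in\Z$. If $\hat f$ is supported in $\{|\xi|\ge R\}$, then
\[
\sup_{L}N\Big(\Big(\sum_{|l|\le L}|v_l|^2\Big)^{1/2}\Big)+\Big(\sum_{l\in\Z}N(v_l)^2\Big)^{1/2}\le CA\|f\|_2,
\]
where $C$ depends only on $n$, $c$ and $\alpha$.
\item[(ii)] For $1\le q,r\le\infty$, the estimate $K_{glb}(X;\alpha)$ holds if and only if $K_{loc}(X;\alpha)$ holds and $\Lambda_r(R\B)<\infty$.
\end{itemize}
\end{thm}

Our third theorem identifies the property of the symbol that is responsible for the equivalence. Let $\Phi$ now be any real Borel function. For $k\in\Z^{1+n}$, $z\in\R^{1+n}$ and $M>n$ put
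\[
\Gamma(\xi)=(\Phi(\xi),\xi),\qquad \Omega_k=\Gamma^{-1}\big(k+[0,1)^{1+n}\big),\qquad
W_M(z)=\int_{\R^n}\jb{z-\Gamma(\eta)}^{-M}d\eta.
\]
Thus $W_M(k)$ is a smoothed version of $|\Omega_k|$. As in H\"ormander \cite[\S10.1]{Hor}, a continuous weight $b:\R^{1+n}\to(0,\infty)$ is called \emph{temperate} if
\begin{equation}\label{temp}
b(z)\le C_0\jb{z-z'}^{M_0}b(z')\qquad(z,z'\in\R^{1+n})
\end{equation}
for some $C_0,M_0\ge0$. The estimates $K_{loc}(X;b)$ and $K_{glb}(X;b)$ are defined with $b(\Phi(D),D)$ in place of $\jb D^\alpha$. We say that $X$ \emph{globalizes} if $K_{loc}(X;b)$ implies $K_{glb}(X;b)$ for every temperate $b$. Consider the following two conditions, each required for every $M>n$, uniformly in $k\in\Z^{1+n}$ and in bounded intervals $J$:
\begin{align}
\Lambda_r(\Omega_k)^2&\le C_MW_M(k),\tag{$T_r$}\\
|\{\xi\in\Omega_k:\Phi(\xi)\in J\}|&\le C_M|J|^{2/r}W_M(k).\tag{$S_r$}
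\end{align}

\begin{thm}\label{thm:general}
Let $\Phi$ be a real Borel function on $\R^n$.
\begin{itemize}
\item[(i)] All the spaces $L^q_xL^r_t$ and $L^r_tL^q_x$ with $1\le q\le\infty$ and $2\le r\le\infty$ globalize if and only if $(S_2)$ holds.
\item[(ii)] Fix $1\le q\le\infty$ and $2\le r\le\infty$. Let $X=L^r_tL^q_x$, or let $X=L^q_xL^r_t$ with $r\le\max\{q,2\}$. Then $X$ globalizes if and only if $(T_r)$ holds.
\item[(iii)] If $r=2$, or if $r\ge2$ and $\Phi$ is semialgebraic, then $(T_r)$ is equivalent to $(S_r)$.
\end{itemize}
\end{thm}

For a single space $L^q_xL^r_t$ with $r>\max\{q,2\}$ and a symbol violating $(S_2)$, we obtain a necessary condition and a sufficient one, but they do not coincide; see Remark \ref{rem:gap}.

Local smoothing goes back to Kato \cite{Kato83}, Constantin--Saut \cite{CS}, Sj\"olin \cite{Sj} and Vega \cite{Vega}. When $q=r=2$, global estimates amount to bounds for a spectral density, by Kato's theory of smooth operators \cite{Kato66}, and the special role of low frequencies is well understood; see Ruzhansky--Sugimoto \cite{RS}. For other exponents, S.~Lee \cite{SLee} showed that an estimate for Schr\"odinger waves of frequency $\lambda$ extends from the time interval $[0,\lambda^{-1}]$ to $[0,1]$ at the cost of a factor $\lambda^\epsilon$. Lee--Rogers \cite{LR} and Cho--Lee--Vargas \cite{CLV} proved such localization lemmas without this factor, and Jeong--Ko--Shiraki \cite{JKS} have recently treated orthonormal systems. These lemmas assume $q,r\ge2$ and concern one dyadic frequency block at a time. The blocks then have to be summed, and for maximal estimates Littlewood--Paley theory does not recover the endpoint Sobolev exponent. The proof in \cite{JLee} combines the argument of \cite{SLee} with Tao's $\epsilon$-removal method \cite{Tao99}, and it uses the Fourier decay of the surface measure.

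We use no dyadic decomposition at high frequencies, and no wave packets or curvature. The point is that a local estimate depends only on the masses that the surface $\Gamma(\R^n)$ gives to unit cubes. It is therefore an inequality for exponential sums, which we apply on each interval $l+\I$ with coefficients depending on $l$. Summation in $l$ is then a scalar problem on each cube. The first step is akin to the transfer principle for $X^{s,b}$ spaces \cite[Lemma 2.9]{Tao06}, and the square function comes from the randomization argument of Marcinkiewicz and Zygmund.

We turn to consequences. For admissible $r$, Theorem \ref{thm:main} shows that the local and global ranges of $\alpha$ are the same set, so sharpness passes in both directions, endpoints included (compare \cite[Corollary 1.2]{JLee}). One may also still raise the time exponent.

\begin{cor}\label{cor:off}
Assume \eqref{homog} with $m\ge1$. Let $1<r<\tilde r<\infty$ with $\tilde r$ admissible, and let $\tilde X$ be obtained from $X$ by changing $r$ to $\tilde r$. Then $K_{loc}(X;\alpha)$ implies $K_{glb}(\tilde X;\alpha-m(\frac1r-\frac1{\tilde r}))$.
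\end{cor}

\begin{proof}
Let $\vartheta=\frac1r-\frac1{\tilde r}$. The operator $\jb{D_t}^{-\vartheta}$ is convolution with a kernel bounded by $C|t|^{\vartheta-1}e^{-|t|/2}$. By the Hardy--Littlewood--Sobolev and Minkowski inequalities,
\[
\|\jb{D_t}^{-\vartheta}v\|_{\tilde X(\I)}\le C\sum_{l\in\Z}e^{-|l|/2}\|v\|_{X(l+\I)}.
\]
Take $v=\jb D^\alpha e^{it\Phi(D)}\tilde f$ with $\tilde f=\jb{\Phi(D)}^\vartheta\jb D^{-m\vartheta}f$. Since $\|\tilde f\|_2\le C\|f\|_2$, we get $K_{loc}(\tilde X;\alpha-m\vartheta)$, and Theorem \ref{thm:main} applies.
\end{proof}

When $m\le n$, every $\tilde r>2$ is admissible and Corollary \ref{cor:off} contains \cite[Theorem 1.1]{JLee}. When $m>n$, that theorem, as stated in the arXiv version, needs two amendments. One must assume $\tilde r\ge2m/n$, by Theorem \ref{thm:main}(ii). Also, the coefficient $m$ in Corollary \ref{cor:off} cannot in general be lowered to $n$; see Remark \ref{rem:loss}.

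Next we take $r=\infty$, which is always admissible. In this case even a qualitative statement at $t=0$ yields a global estimate at the same regularity.

\begin{cor}\label{cor:max}
Let $\Phi$ be as in Theorem \ref{thm:square} and let $s\ge0$. The following are equivalent.
\begin{itemize}
\item[(i)] For every $f\in H^s(\R^n)$, $u(t,x)\to f(x)$ almost everywhere as $t\downarrow0$ through $\mathbb Q$.
\item[(ii)] $\big\|\sup_{t\in\R}|u(t,\cdot)|\big\|_{L^{2,\infty}(\B)}\le C\|f\|_{H^s}$.
\end{itemize}
\end{cor}

\begin{proof}
That (ii) implies (i) is the usual density argument. Assume (i). We first derive a local estimate by the Stein--Nikishin argument \cite{Stein}. Let $\mathcal M_\delta f=\sup_{t\in\mathbb Q\cap(0,\delta)}|u(t,\cdot)|$. The sets
\[
\big\{f\in H^s:|\{x\in\B:\mathcal M_{1/j}f>j\}|\le|\B|/100\big\},\qquad j\ge1,
\]
cover $H^s$ and are closed by Fatou's lemma. By Baire's theorem and sublinearity there are $\delta,C_1>0$ with
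\begin{equation}\label{baire}
|\{x\in\B:\mathcal M_\delta F>C_1\|F\|_{H^s}\}|\le|\B|/50\qquad(F\in H^s).
\end{equation}
Suppose that $\|f\|_{H^s}=1$ and that $E=\{x\in\B:\mathcal M_\delta f>\lambda\}$ has positive measure. Let $\nu=\lceil2^n|\B|/|E|\rceil$ and $F=\sum_{j=1}^\nu\varepsilon_jf(\cdot+y_j)$, with independent random signs $\varepsilon_j$ and independent points $y_j$ uniform in $2\B$. For each $x\in\B$, some $x+y_j$ lies in $E$ with probability at least $1/2$. Flipping the corresponding sign shows that $\mathcal M_\delta F(x)>\lambda$ with probability at least $1/4$. As $\mathbb E\|F\|_{H^s}^2=\nu$, there is an $F$ with $\|F\|^2_{H^s}\le10\nu$ and $\mathcal M_\delta F>\lambda$ on a proportion at least $\frac14-\frac1{10}$ of $\B$. By \eqref{baire}, $\lambda^2\le10C_1^2\nu$, that is, $|E|\le C\lambda^{-2}$.

After finitely many time translations we obtain $N(u)\le C\|f\|_{H^s}$ for the lattice norm
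\[
N(v)=\sup_{E\subset\B,\ |E|>0}|E|^{-1/2}\int_E\sup_{t\in\I}|v(t,x)|\,dx,
\]
which is equivalent to the $L^{2,\infty}_xL^\infty_t$ quasinorm. The square function bound in Theorem \ref{thm:square} gives (ii) for the frequencies $|\xi|\ge R$, and the Cauchy--Schwarz inequality handles the rest.
\end{proof}

For $\Phi=|\xi|^2$ and $n\ge2$, statement (i) holds for $s>\frac n{2(n+1)}$ by Du--Guth--Li \cite{DGL} and Du--Zhang \cite{DZ}, and fails for $s<\frac n{2(n+1)}$ by Bourgain \cite{Bou}. The recent preprints \cite{OA1,OA2} assert (i) at $s=\frac n{2(n+1)}$. Granting them, the global estimate (ii) holds at this endpoint too. Nothing else below depends on these preprints.

Finally, Theorem \ref{thm:general} applies to every polynomial symbol, whatever its critical set.

\begin{cor}\label{cor:poly}
Let $\Phi$ be a real polynomial of degree $d\ge1$. Then $L^r_tL^q_x$ globalizes for all $r\ge2d$ and $q\ge1$, and $L^q_xL^r_t$ globalizes for all $q,r\ge2d$. For $\Phi=\xi_1^d$ neither space globalizes when $r<2d$.
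\end{cor}

Section 2 treats bounded sets of frequencies and relates $\Lambda_r$ to the distribution of $\Phi$. Section 3 contains the transference argument and the proofs of Theorems \ref{thm:square} and \ref{thm:main}. Theorem \ref{thm:general} and Corollary \ref{cor:poly} are proved in Section 4.

\smallskip
\textit{Notation}. We write $w=(t,x)$, $k=(k_0,k')\in\Z\times\Z^n$, and
\[
Ug(w)=\int e^{iw\cdot\Gamma(\xi)}g(\xi)\,d\xi,\qquad U_bg=U\big((b\circ\Gamma)g\big).
\]
Thus $u=(2\pi)^{-n}U\hat f$. Let $\mathcal D$ be the dense subspace of $L^2(\R^n)$ consisting of the functions that vanish outside finitely many $\Omega_k$. For $g\in\mathcal D$ the function $U_bg$ is smooth. Estimates for $u$ are understood for $\hat f\in\mathcal D$ and extend by density. Constants $C$ may change at each occurrence, and never depend on $k$, $N$ or the data.

\section{Preliminaries}

In this section $\Phi$ is a real Borel function, and $\Omega$ is a measurable set on which $\Gamma$ is bounded.

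\subsection{Reduction to a scalar inequality}
On a bounded set of frequencies the variable $x$ plays no role.

\begin{lem}\label{lem:bounded}
Let $\Omega\subset\xi_0+R\B$ with $R\ge1$, and let $1\le q,r\le\infty$. The norm of $U:L^2(\Omega)\to X(\R)$ is comparable to $\Lambda_r(\Omega)$, with constants depending only on $n$ and $R$.
\end{lem}

\begin{proof}
Expanding $e^{ix\cdot(\xi-\xi_0)}$ gives
\[
Ug(t,x)=e^{ix\cdot\xi_0}\sum_{\gamma\in\mathbb N_0^n}\frac{(ix)^\gamma}{\gamma!}\,U\big((\xi-\xi_0)^\gamma g\big)(t,0).
\]
Hence $\|\sup_{x\in\B}|Ug|\|_{L^r_t(\R)}\le e^{nR}\Lambda_r(\Omega)\|g\|_2$, which controls both mixed norms.

Conversely, let $\psi(\xi)$ be the mean of $e^{ix\cdot(\xi-\xi_0)}$ over $|x|\le1/R$. It is real, and $\psi\ge\cos1>1/2$ on $\Omega$. The mean of $e^{-ix\cdot\xi_0}U(g/\psi)(t,x)$ over the same ball equals $Ug(t,0)$. By the inequalities of Minkowski and H\"older,
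\[
\|Ug(\cdot,0)\|_{L^r(\R)}\le C\|U(g/\psi)\|_{L^r_t(\R;L^1_x(\B))}\le C\|U(g/\psi)\|_{X(\R)}.\qedhere
\]
\end{proof}

\subsection{The distribution of the symbol}
For Borel sets $E\subset\R$ put $\mu_\Omega(E)=|\Omega\cap\Phi^{-1}(E)|$. When $r=\infty$ we read $|E|^{2/r}$ as $1$.

\begin{lem}\label{lem:density}
\begin{itemize}
\item[(i)] If $2\le r\le\infty$ and $\mu_\Omega(E)\le B|E|^{2/r}$ for all Borel sets $E$, then $\Lambda_r(\Omega)^2\le C_rB$.
\item[(ii)] If $1\le r\le\infty$, then $\mu_\Omega(J)\le4\Lambda_r(\Omega)^2|J|^{2/r}$ for all intervals $J$ with $0<|J|<\infty$. In particular, $\Lambda_r(\Omega)=\infty$ if $r<2$ and $|\Omega|>0$.
\end{itemize}
\end{lem}

\begin{proof}
We begin with (i). The case $r=\infty$ is the Cauchy--Schwarz inequality, so let $r<\infty$. Then $d\mu_\Omega=\rho(\tau)d\tau$ with $\rho\in L^1$. The image of $1_\Omega g\,d\xi$ under $\Phi$ is $h\,d\mu_\Omega$, where $h\circ\Phi$ is the conditional expectation of $g$ given $\Phi$. Thus
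\[
\int_\Omega e^{it\Phi}g\,d\xi=\int e^{it\tau}h(\tau)\rho(\tau)\,d\tau,\qquad\|h\rho^{1/2}\|_2\le\|g\|_2.
\]
If $r=2$, then $\rho\le B$ and we use Plancherel's theorem. If $r>2$, the choice $E=\{\rho>\lambda\}$ gives $\lambda|E|^{1-2/r}\le B$, so $\|\rho^{1/2}\|_{L^{2r/(r-2),\infty}}\le B^{1/2}$. H\"older's inequality in Lorentz spaces gives $\|h\rho\|_{L^{r',2}}\le CB^{1/2}\|g\|_2$, and the Fourier transform maps $L^{r',2}$ to $L^{r,2}\subset L^r$; see \cite{Hunt}.

For (ii) take $g=1_{\Omega\cap\Phi^{-1}(J)}$. Then $|Ug(t,0)|\ge\mu_\Omega(J)/2$ for $|t|\le1/|J|$, so $\mu_\Omega(J)|J|^{-1/r}\le2\Lambda_r(\Omega)\mu_\Omega(J)^{1/2}$. If $r<2$ and $\Lambda_r(\Omega)<\infty$, subdividing $J$ into many equal parts shows that $\mu_\Omega=0$.
\end{proof}

\section{From a unit time interval to the whole line}

In the first two subsections $\Phi$ is any real Borel function, $b$ satisfies \eqref{temp}, and $N$ is a lattice seminorm with
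\begin{equation}\label{local}
N(U_bg)\le A\|g\|_2\qquad(g\in\mathcal D).
\end{equation}
Since $N(F)\le N(1)\|F\|_\infty$, the triangle inequality for $N$ applies to uniformly convergent series, and we may assume $N(1)>0$. Define $\theta=(\theta_0,\dots,\theta_n):\R^n\to[0,1)^{1+n}$ by $\theta=\Gamma-k$ on $\Omega_k$. For every multi-index $\beta\in\mathbb N_0^{1+n}$ we have $|\theta^\beta|\le1$, and $|w^\beta|\le1$ on $\I\times\B$.

\subsection{Passage to exponential sums}

\begin{lem}\label{lem:sums}
Let $M=2M_0+n+2$ and $d_k=b(k)W_M(k)^{1/2}$. For every finitely supported sequence $(c_k)$,
\[
N\Big(\sum_kc_kd_ke^{ik\cdot w}\Big)\le CA\|c\|_{\ell^2},
\]
where $C$ depends only on $n$, $C_0$ and $M_0$.
\end{lem}

\begin{proof}
Let $a_k=\int_{\Omega_k}(b\circ\Gamma)^2$ and $g=\sum_{a_k>0}c_ka_k^{-1/2}(b\circ\Gamma)1_{\Omega_k}$. Then $\|g\|_2\le\|c\|_{\ell^2}$ and
\[
\sum_kc_ka_k^{1/2}e^{ik\cdot w}=\int e^{iw\cdot(\Gamma-\theta)}(b\circ\Gamma)g\,d\xi
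=\sum_\beta\frac{(-iw)^\beta}{\beta!}U_b(\theta^\beta g)(w).
\]
Therefore \eqref{local} gives
\begin{equation}\label{sums0}
N\Big(\sum_kc_ka_k^{1/2}e^{ik\cdot w}\Big)\le e^{n+1}A\|c\|_{\ell^2}.
\end{equation}
In particular $N(1)a_k^{1/2}\le e^{n+1}A$, so the sequence $(a_k)$ is bounded.

We now spread the masses $a_k$. For $j\in\Z^{1+n}$ let $\pi_j=\jb j^{-n-2}$, and put $\tilde a_k=\sum_j\pi_ja_{k+j}\in(0,\infty)$. Then
\[
\sum_kc_k\tilde a_k^{1/2}e^{ik\cdot w}
=\sum_j\pi_je^{-ij\cdot w}\sum_kc_k\Big(\frac{a_{k+j}}{\tilde a_k}\Big)^{1/2}a_{k+j}^{1/2}e^{i(k+j)\cdot w}.
\]
The factor $e^{-ij\cdot w}$ does not affect $N$. By \eqref{sums0} and the Cauchy--Schwarz inequality in $j$,
\[
N\Big(\sum_kc_k\tilde a_k^{1/2}e^{ik\cdot w}\Big)
\le CA\sum_j\pi_j\Big(\sum_k|c_k|^2\frac{a_{k+j}}{\tilde a_k}\Big)^{1/2}
\le CA\Big(\sum_j\pi_j\Big)^{1/2}\|c\|_{\ell^2}.
\]
Finally, \eqref{temp} gives
\[
d_k^2=\sum_j\int_{\Omega_{k+j}}b(k)^2\jb{k-\Gamma(\eta)}^{-M}d\eta\le C\sum_j\jb j^{2M_0-M}a_{k+j}=C\tilde a_k.
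\]
The lemma follows on replacing $c_k$ by $c_kd_k\tilde a_k^{-1/2}$.
\end{proof}

\subsection{Summation over time translates}
For $r\ge2$ define
\[
p(L^r_tL^q_x)=r,\qquad p(L^q_xL^r_t)=\min\{r,\max\{q,2\}\}.
\]
The next proposition is used with $\tilde b=b$, except in Remark \ref{rem:small}.

\begin{prop}\label{prop:transfer}
Let $2\le p\le\infty$, let $G\subset\R^n$ be measurable, and let $\tilde b$ be temperate. Assume \eqref{local}, and assume that, with $d_k$ as in Lemma \ref{lem:sums},
\begin{equation}\label{test}
\tilde b(k)\Lambda_p(\Omega_k\cap G)\le Bd_k\qquad(k\in\Z^{1+n}).
\end{equation}
Let $g\in\mathcal D$ vanish outside $G$, and put $v=U_{\tilde b}g$ and $v_l(t,x)=v(t+l,x)$. Then each of the following quantities is at most $CAB\|g\|_2$:
\begin{itemize}
\item[(i)] $\|N(v_l)\|_{\ell^p_l(\Z)}$;
\item[(ii)] $\sup_LN\big((\sum_{|l|\le L}|v_l|^2)^{1/2}\big)$, if $p=2$;
\item[(iii)] $\|v\|_{X(\R)}$, if $N$ is the norm of $X(\I)$, $r\ge2$ and $p\le p(X)$.
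\end{itemize}
Here $C$ depends only on $n$ and on the constants in \eqref{temp} for $b$ and $\tilde b$.
\end{prop}

\begin{proof}
Put
\[
h_{k,\beta}(t)=\int_{\Omega_k}e^{it\theta_0}\theta^\beta(\tilde b\circ\Gamma)g\,d\xi,\qquad
c_{k,\beta}(l)=e^{ilk_0}h_{k,\beta}(l)/d_k.
\]
Only finitely many $k$ occur. Expanding $e^{iw\cdot\theta}$, we obtain
\begin{equation}\label{expand}
v_l(w)=\sum_\beta\frac{(iw)^\beta}{\beta!}\sum_kc_{k,\beta}(l)\,d_ke^{ik\cdot w}.
\end{equation}
On $\Omega_k$ we have $\theta_0=\Phi-k_0$ and $\tilde b\circ\Gamma\le C\tilde b(k)$. Hence \eqref{test} gives $\|h_{k,\beta}\|_{L^p(\R)}\le CBd_k\|g\|_{L^2(\Omega_k)}$, uniformly in $\beta$. The derivative $h_{k,\beta}'=ih_{k,\beta+(1,0,\dots,0)}$ obeys the same bound. Since $|h(l)|\le\int_l^{l+1}(|h|+|h'|)$ for every $C^1$ function $h$, it follows that
\[
\|c_{k,\beta}\|_{\ell^p_l}\le CB\|g\|_{L^2(\Omega_k)}.
\]
The sets $\Omega_k$ are disjoint and $p\ge2$, so by Minkowski's inequality
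\begin{equation}\label{coef}
\big\|\|c_{k,\beta}(l)\|_{\ell^2_k}\big\|_{\ell^p_l}\le\big\|\|c_{k,\beta}(l)\|_{\ell^p_l}\big\|_{\ell^2_k}\le CB\|g\|_2.
\end{equation}
Lemma \ref{lem:sums} and \eqref{expand} give $N(v_l)\le CA\sum_\beta\frac1{\beta!}\|c_{k,\beta}(l)\|_{\ell^2_k}$. Together with \eqref{coef} this proves (i).

For (ii) let $\varepsilon_l$, $|l|\le L$, be independent random signs. By Khintchine's inequality, $(\sum_l|v_l|^2)^{1/2}\le C\,\mathbb E|\sum_l\varepsilon_lv_l|$ pointwise. Using the lattice property, \eqref{expand} and Lemma \ref{lem:sums},
\begin{align*}
N\Big(\Big(\sum_{|l|\le L}|v_l|^2\Big)^{1/2}\Big)
&\le C\,\mathbb E\,N\Big(\sum_l\varepsilon_lv_l\Big)
\le CA\sum_\beta\frac1{\beta!}\,\mathbb E\Big\|\sum_l\varepsilon_lc_{k,\beta}(l)\Big\|_{\ell^2_k}\\
&\le CA\sum_\beta\frac1{\beta!}\Big(\sum_{k,l}|c_{k,\beta}(l)|^2\Big)^{1/2}.
\end{align*}
Now apply \eqref{coef} with $p=2$.

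In (iii) we have $p\le r$. If $X=L^r_tL^q_x$, or if $X=L^q_xL^r_t$ and $p\le q$, then the inclusion $\ell^p\subset\ell^r$ and Minkowski's inequality give $\|v\|_{X(\R)}\le\|N(v_l)\|_{\ell^p}$, and (i) applies. Otherwise $X=L^q_xL^r_t$ and $q<2=p$. For each $x$,
\[
\|v(\cdot,x)\|_{L^r(\R)}=\big\|\|v_l(t,x)\|_{\ell^r_l}\big\|_{L^r_t(\I)}\le\big\|\|v_l(t,x)\|_{\ell^2_l}\big\|_{L^r_t(\I)},
\]
and we conclude by (ii) and monotone convergence.
\end{proof}

\subsection{High frequencies}

\begin{lem}\label{lem:high}
Assume \eqref{slow} and let $G=\{|\xi|\ge R\}$. For all $M>n$, all $k$ and all Borel sets $E\subset\R$,
\[
|\Omega_k\cap G\cap\Phi^{-1}(E)|\le C_{n,c,M}|E|\,W_M(k).
\]
\end{lem}

\begin{proof}
Let $\Omega_k^*=\{\eta:|\Gamma(\eta)-k|\le n+3\}$, so that $|\Omega_k^*|\le C_MW_M(k)$. The set $\Omega_k\cap G$ lies in a unit cube, so it is covered by $O(c^{-n})$ balls of radius $c/2$ centered in it. Let $B_0$ be one of them, with center $\xi_0$. Put $V=|\nabla\Phi(\xi_0)|\ge c$ and $e=\nabla\Phi(\xi_0)/V$. By \eqref{slow},
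\[
V/2\le e\cdot\nabla\Phi\le3V/2\quad\text{on }\xi_0+c\B.
\]
Let $\ell$ be a line parallel to $e$ which contains a point $\eta\in\Omega_k\cap B_0$. By the lower bound, $\ell\cap B_0\cap\Phi^{-1}(E)$ has length at most $2|E|/V$. On the other hand, a segment of $\ell$ starting at $\eta$ and having length $c^2/(2V)\le c/2$ stays in $\xi_0+c\B$. By the upper bound, $\Phi$ varies by less than $1$ on this segment, which therefore lies in $\Omega_k^*$. Thus, in terms of length,
\[
|\ell\cap\Omega_k\cap B_0\cap\Phi^{-1}(E)|\le4c^{-2}|E|\,|\ell\cap\Omega_k^*|.
\]
This is trivial for the other lines parallel to $e$. Integrate over all of these lines and sum over the balls.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
Take $b(\tau,\xi)=\tilde b(\tau,\xi)=\jb\xi^\alpha$ and $G=\{|\xi|\ge R\}$. Lemmas \ref{lem:high} and \ref{lem:density}(i) give \eqref{test} with $p=2$. So (i) follows from parts (i) and (ii) of Proposition \ref{prop:transfer}.

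As for (ii), the global estimate implies the local one, and it implies $\Lambda_r(R\B)<\infty$ by Lemma \ref{lem:bounded}. Conversely, assume these two statements. Then $r\ge2$ by Lemma \ref{lem:density}(ii). We estimate the contribution of $\hat f1_G$ by Proposition \ref{prop:transfer}(iii), and that of the remaining frequencies by Lemma \ref{lem:bounded}.
\end{proof}

\subsection{Low frequencies}
By Theorem \ref{thm:square}(ii) with $R=1$, the following lemma completes the proof of Theorem \ref{thm:main}.

\begin{lem}\label{lem:low}
Assume \eqref{homog} with any $m>0$. Then $\Lambda_r(\B)<\infty$ if and only if \eqref{adm} holds.
\end{lem}

\begin{proof}
Let $\mathcal A=\{1/2<|\xi|\le1\}$ and $\mu=\mu_{\B}$. Near each point of $\overline{\mathcal A}$ the function $\Phi$ is one of a system of $C^1$ coordinates. This and homogeneity give
\begin{equation}\label{annuli}
\mu_{\mathcal A}(E)\le C\min\{1,|E|\},\qquad\mu(E)=\sum_{j\ge0}2^{-jn}\mu_{\mathcal A}(2^{jm}E).
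\end{equation}

Suppose that \eqref{adm} holds, and put $\kappa=2/r\le\min\{1,n/m\}$. By Lemma \ref{lem:density}(i) it suffices to show $\mu(E)\le C|E|^\kappa$. If $\kappa<n/m$, this follows from \eqref{annuli} and $\min\{1,y\}\le y^\kappa$. If $\kappa=n/m<1$, split the sum where $2^{jm}|E|=1$; both parts are geometric series bounded by $C|E|^{n/m}$. If $\kappa=n/m=1$, then $\Phi$ has no zero in $\R^n\setminus0$, and $\mu_{\mathcal A}$ is supported in a set $S=\{C^{-1}\le|\tau|\le C\}$. The sets $2^{-jm}S$ have bounded overlap, so
\[
\mu(E)\le C\sum_j|E\cap2^{-jm}S|\le C|E|.
\]

Now suppose that $\Lambda_r(\B)<\infty$. By Lemma \ref{lem:density}(ii), $r\ge2$ and $\mu([-\epsilon,\epsilon])\le C\epsilon^{2/r}$. Since $|\Phi(\xi)|\le C|\xi|^m$, we have $\mu([-\epsilon,\epsilon])\ge C^{-1}\epsilon^{n/m}$ for small $\epsilon$, whence $r\ge2m/n$. Finally, let $m=n$ and let $\Phi$ have a zero in $\R^n\setminus0$. It then has one in the interior of $\mathcal A$, and local coordinates there give $\mu_{\mathcal A}([-\epsilon,\epsilon])\ge C^{-1}\epsilon$ for $\epsilon\le1$. By \eqref{annuli}, $\mu([-\epsilon,\epsilon])\ge C^{-1}\epsilon\log(1/\epsilon)$, which excludes $r=2$.
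\end{proof}

\begin{rem}\label{rem:loss}
No coefficient smaller than $m$ works in Corollary \ref{cor:off} for all finite $q$. Let $r\ge2$. By \eqref{annuli}, scaling and Lemma \ref{lem:density}(i), $\Lambda_r(2^j\mathcal A)\le C2^{j(n/2-m/r)}$. Applying this at each fixed $x$, we see that $K_{loc}(L^q_xL^r_t;\alpha)$ holds for all $q$ and all $\alpha<\frac mr-\frac n2$. On the other hand, take $\hat f=1_{2^j\mathcal A}$ and integrate over $|x|\ll2^{-j}$, $0\le t\ll2^{-jm}$. This shows that $K_{loc}(L^q_xL^{\tilde r}_t;\tilde\alpha)$ forces $\tilde\alpha\le\frac nq+\frac m{\tilde r}-\frac n2$. So a loss that is valid for every $\alpha$ is at least $m(\frac1r-\frac1{\tilde r})-\frac nq$.
\end{rem}

\begin{rem}\label{rem:small}
Assume \eqref{homog} with $0<m<1$, and let $r\ge2$. Then $K_{loc}(L^r_tL^q_x;\alpha)$ implies $K_{glb}(L^r_tL^q_x;\alpha-\frac{1-m}r)$, and this loss is sharp for $q=2$.

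Indeed, let $G=\{|\xi|\ge1\}$ and suppose $\Omega_k\cap G\ne\emptyset$. As $\nabla\Phi$ is bounded for $|\xi|\ge1/2$, we have $W_M(k)\ge C_M^{-1}$. The second inequality in \eqref{slow} still holds, so integrating along lines as in Lemma \ref{lem:high} gives $\mu_{\Omega_k\cap G}(E)\le C\min\{1,\jb{k'}^{1-m}|E|\}$. Hence $\Lambda_r(\Omega_k\cap G)\le C\jb{k'}^{(1-m)/r}$. Now use Proposition \ref{prop:transfer} with $p=r$, $b=\jb\xi^\alpha$ and $\tilde b=\jb\xi^{\alpha-(1-m)/r}$, and use Lemmas \ref{lem:bounded} and \ref{lem:low} for $|\xi|\le1$.

For sharpness, note that $K_{loc}(L^r_tL^2_x;0)$ holds by Plancherel's theorem. On a unit ball at distance $\lambda\gg1$ from the origin, $\Phi$ varies by $O(\lambda^{m-1})$. So by Lemmas \ref{lem:bounded} and \ref{lem:density}(ii), $K_{glb}(L^r_tL^2_x;\alpha)$ forces $\alpha\le-(1-m)/r$.
\end{rem}

\section{Proof of Theorem \ref{thm:general}}

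Throughout this section $2\le r\le\infty$, unless stated otherwise.

\subsection{Testing on unit cubes}

\begin{prop}\label{prop:test}
If $(T_p)$ holds for some $2\le p\le p(X)$, then $X$ globalizes. If $X$ globalizes, then $(T_r)$ holds.
\end{prop}

\begin{proof}
The first assertion is Proposition \ref{prop:transfer}(iii) with $G=\R^n$ and $\tilde b=b$.

Suppose that $(T_r)$ fails for some $M>n$. Choose lattice points $k^{(1)},k^{(2)},\dots$, not necessarily distinct, with $\Lambda_r(\Omega_{k^{(i)}})\ge4^iW_M(k^{(i)})^{1/2}$, and put
\[
b(z)=\sum_{i\ge1}2^{-i}W_M(k^{(i)})^{-1/2}\jb{z-k^{(i)}}^{-M/2}.
\]
By Peetre's inequality, $W_M(z)\le C\jb{z-z'}^MW_M(z')$. So the $i$th term is at most $C2^{-i}W_M(z)^{-1/2}$, and the series converges locally uniformly. All terms satisfy \eqref{temp} with the same constants, hence $b$ is temperate.

By the definition of $W_M$, we have $\|b\circ\Gamma\|_{L^2(\R^n)}\le\sum_i2^{-i}=1$. Thus $\|U_bg\|_\infty\le\|g\|_2$, and $K_{loc}(X;b)$ holds. If $K_{glb}(X;b)$ held, Lemma \ref{lem:bounded} would give $b(k)\Lambda_r(\Omega_k)\le C$ for all $k$, because $b\circ\Gamma$ is comparable to $b(k)$ on $\Omega_k$. But this product is at least $2^i$ at $k=k^{(i)}$. So $X$ does not globalize.
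\end{proof}

This proves Theorem \ref{thm:general}(ii), since $p(X)=r$ for the spaces considered there. It also shows that all spaces with $r\ge2$ globalize exactly when $(T_2)$ holds. Hence (i) will follow from (iii).

\begin{rem}\label{rem:gap}
For $L^q_xL^r_t$ with $r>\max\{q,2\}$, Proposition \ref{prop:test} shows that $(T_{\max\{q,2\}})$ is sufficient and $(T_r)$ is necessary. The latter is not sufficient in general. Indeed, $(T_\infty)$ holds for every $\Phi$. Let $n=1$ and $\Phi=\tau_j$ on $[j,j+1)$, where the numbers $\tau_j\in[0,1]$ are linearly independent over $\mathbb Q$. Then $K_{loc}(L^2_xL^\infty_t;0)$ holds, because $\|\partial_tu(t)\|_2\le\|f\|_2$. But for $\hat f=1_{[0,\nu)}$, Kronecker's theorem gives $\sup_{t\in\R}|u(t,x)|\ge C^{-1}\nu$ for $|x|\le1$, whereas $\|f\|_2\le\nu^{1/2}$.
\end{rem}

\subsection{Sublevel sets}
Lemma \ref{lem:density}(ii) shows that $(T_r)$ implies $(S_r)$. By Lemma \ref{lem:density}(i), the converse holds provided $(S_r)$ extends from intervals to Borel sets. This is clear for $r=\infty$. For $r=2$ it follows by covering a Borel set with intervals.

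Let now $2<r<\infty$, let $\Phi$ be semialgebraic, and assume $(S_r)$. Put
\[
F(y,\tau)=|\{\xi\in y+[0,1)^n:\Phi(\xi)\le\tau\}|.
\]
We use two published facts. First, when the volumes of the fibers of a globally subanalytic family (in particular, of a semialgebraic family) are finite, they are given by a polynomial in globally subanalytic functions of the parameters and their logarithms \cite{CLR}. So $F$ is definable in the structure $\R_{\mathrm{an},\exp}$. Second, this structure is o-minimal, and therefore admits $C^2$ cell decompositions \cite[\S4]{DM}. Take such a decomposition of the $(y,\tau)$-space adapted to $F$, and refine it according to the sign of $\partial_\tau^2F$. We obtain an integer $\nu$ with the following property. For each $y$, the line is a union of at most $\nu$ points and at most $\nu$ open intervals, and on each of these intervals $F(y,\cdot)$ is $C^1$ with monotone derivative.

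The measure $\mu_{\Omega_k}$ is the restriction of $dF(k',\cdot)$ to $[k_0,k_0+1)$, and it has no atoms by $(S_r)$. It is thus carried by at most $\nu$ bounded intervals $I$, on each of which its density is monotone. Given a Borel set $E$, let $J\subset I$ be the interval of length $|E\cap I|$ at the end of $I$ where the density is largest. Then
\[
\mu_{\Omega_k}(E\cap I)\le\mu_{\Omega_k}(J)\le C_M|E|^{2/r}W_M(k).
\]
Summing over $I$ extends $(S_r)$ to Borel sets. This proves (iii), and with it Theorem \ref{thm:general}.\qed

\begin{proof}[Proof of Corollary \ref{cor:poly}]
By Theorem \ref{thm:general}(iii) and Proposition \ref{prop:test}, the positive assertions follow from $(S_{2d})$. To verify it we may assume $J\subset[k_0,k_0+1]$. Fix $\tau\in J$, and fix a unit vector $e$ at which the top degree part of $\Phi$ takes a value $a\neq0$. On each line $\ell$ parallel to $e$, the symbol restricts to a polynomial $P$ of degree $d$ with leading coefficient $a$.

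Let $I$ be a component of $P^{-1}([k_0-1,k_0+2])$ which meets $\Omega_k$. It is a compact interval. Chebyshev's bound $\sup_I|P-k_0|\ge2|a|(|I|/4)^d$ gives $|I|\le4|a|^{-1/d}$. Hence $I\subset\{\eta:|\Gamma(\eta)-k|\le C\}$, with $C$ independent of $k$ and $\ell$. At the endpoints of $I$ we have $|P-\tau|\ge1$. If $S=I\cap P^{-1}(J)$ has positive length, the Remez inequality yields
\[
1\le\sup_I|P-\tau|\le\Big(\frac{4|I|}{|S|}\Big)^d\sup_S|P-\tau|\le\Big(\frac{4|I|}{|S|}\Big)^d|J|.
\]
Thus $|S|\le4|J|^{1/d}|I|$. Summing over the components and integrating over the lines,
\[
|\Omega_k\cap\Phi^{-1}(J)|\le4|J|^{1/d}\,|\{\eta:|\Gamma(\eta)-k|\le C\}|\le C_M|J|^{1/d}W_M(k),
\]
which is $(S_{2d})$.

For $\Phi=\xi_1^d$ we have $\mu_{\B}([-\epsilon,\epsilon])\ge C^{-1}\epsilon^{1/d}$ for small $\epsilon$. By Lemmas \ref{lem:bounded} and \ref{lem:density}(ii), $K_{glb}(X;\alpha)$ fails for every $\alpha$ when $1\le r<2d$, while $K_{loc}(X;\alpha)$ holds for $\alpha<-n/2$.
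\end{proof}

\end{document}
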